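\documentclass[11pt,reqno,tbtags]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\ii{\mathrm{i}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\gs{\sigma}
\newcommand\gth{\theta}
\newcommand\gf{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\bfa{\mathbf{a}}
\newcommand\Nx{N_*}
\newcommand\kx{k_*}
\newcommand\cL{\mathcal L}
\newcommand\cJ{\mathcal J}

\begin{document}
\title[The Mahonian distribution over its whole range]
{The Mahonian Distribution on Words:\\ Local Limits and Log-Concavity\\ over the Whole Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
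The coefficients of the $q$-multinomial coefficient count the words with
$a_i$ letters of type $i$ by their number of inversions. Canfield, Janson and
Zeilberger conjectured a local limit theorem for this distribution, uniform
in all the parameters. We prove the conjecture and show that its error term
is best possible. We then leave the central range and give one asymptotic
formula for all the coefficients, with a uniform relative error. Finally, we
show that there is an absolute constant $K$ such that every $q$-multinomial
coefficient, outside four explicit families, is log-concave apart from its
first and last $K$ terms; the four families are true exceptions. The higher
Tur\'an inequalities hold in a similar range. The main tool is an elementary
inequality for complete symmetric polynomials.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Every student of probability learns four facts about the \emph{binomial
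distribution}. Its distribution function is close to the normal one. Its
individual probabilities are close to the normal density. Stirling's formula
gives these probabilities with a small \emph{relative} error, even far out in
the tails. And they form a log-concave sequence.

How much of this survives for the \emph{Mahonian} distribution? Consider the
words with $a_j$ copies of the letter $j$, $1\le j\le m$, where $m\ge2$ and
all $a_j\ge1$. Write $\bfa=(a_1,\dots,a_m)$, $A_j:=a_1+\dots+a_j$ and
$N:=A_m$. Let $w_k$ be the number of such words with exactly $k$ inversions.
By MacMahon's formula \cite[Theorem 3.6]{Andrews},
\begin{equation}\label{W}
W(q):=\sum_{k=0}^D w_kq^k=\binom{N}{a_1,\dots,a_m}_q
=\prod_{j=2}^m\prod_{n=1}^{a_j}\frac{1-q^{A_{j-1}+n}}{1-q^n},
\end{equation}
where $D:=\sum_{i<j}a_ia_j$. We have $w_k=w_{D-k}>0$ for $0\le k\le D$. Since
$W$ is symmetric in the $a_j$, we assume throughout that
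$a_1\ge a_2\ge\dots\ge a_m$, and we put
\[
\Nx:=N-a_1,\qquad \kx:=\min(k,D-k).
\]
Let $M$ be the number of inversions of a uniformly random word, with mean
$\mu=D/2$ and variance $\gs^2$. Unless a dependence is indicated, the
constants $c,C>0$ and those implied by $O$ and $\Theta$ are absolute; $c$ and
$C$ may change from one occurrence to the next.

The main theorem of Canfield, Janson and Zeilberger \cite{CJZ} says that
$(M-\mu)/\gs$ is asymptotically normal when $\Nx\to\infty$. (As they explain
in \cite{CJZerr}, this was shown earlier by Mann and Whitney \cite{MW} for
$m=2$ and by Diaconis \cite{Diaconis} in general.) Conger and Viswanath
\cite{CV} obtained an error bound by Stein's method. For two letters there
are also Edgeworth expansions \cite{BvZ}, and local limit theorems due to
Thorburn \cite{Thorburn} and Tak\'acs \cite{Takacs}. A local limit theorem for
all $\bfa$ is Conjecture~1.4 of \cite{CJZ}, where it is proved under the
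hypothesis $a_1\le Ce^{c\Nx}$. Our first result settles the conjecture. We
write $\gf$ and $\Phi$ for the standard normal density and distribution
function.

\begin{theorem}\label{T1}
Uniformly for all $\bfa$, all integers $k$ and all real $x$,
\begin{align}
\P(M=k)&=\frac1{\sqrt{2\pi}\,\gs}
\Bigl(e^{-(k-\mu)^2/(2\gs^2)}+O\Bigl(\frac1{\Nx}\Bigr)\Bigr),\label{local}\\
\P(M\le\mu+x\gs)&=\Phi(x)+O\Bigl(\frac1{\Nx}\Bigr).\label{BE}
\end{align}
Both error terms are best possible: for every $\bfa$ with $\Nx$ sufficiently
large, each of them is at least $c/\Nx$ in absolute value for some $k$ or $x$.
\end{theorem}

But what about the tails, where the error in \eqref{local} swamps the main
term? For real $t$, define the \emph{tilted} random variable $M_t$ by
\[
\P(M_t=k)=w_ke^{-tk}/W(e^{-t}).
\]
Its mean and variance are $\mu_t=-\frac{\mathrm d}{\mathrm dt}\log W(e^{-t})$
and $\gs_t^2=-\frac{\mathrm d}{\mathrm dt}\mu_t$, which are explicit sums by
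\eqref{W}. As $t$ increases, $\mu_t$ decreases from $D$ to $0$. So for
$0<k<D$ there is a unique $t=t(k)$ with $\mu_t=k$.

\begin{theorem}\label{T2}
Uniformly for all $\bfa$ and all integers $0<k<D$, with $t=t(k)$,
\begin{equation}\label{saddle}
w_k=\frac{W(e^{-t})\,e^{tk}}{\sqrt{2\pi}\,\gs_t}
\Bigl(1+O\Bigl(\frac1{\Nx}+\frac1{\sqrt{\kx}}\Bigr)\Bigr).
\end{equation}
\end{theorem}

Both theorems come from an expansion to any order, Theorem~\ref{TE}.
Asymptotic formulas of this kind were known in particular regimes. For $m=2$,
when $w_k$ counts the partitions of $k$ inside a rectangle, Szekeres
\cite{Szekeres} treated $k\le a_1$, Jiang and Wang \cite{JW} treated
$a_2\ge4\sqrt k$, and Melczer, Panova and Pemantle \cite{MPP} treated
$a_1=\Theta(a_2)$, $k=\Theta(a_2^2)$. For permutations see Louchard and
Prodinger \cite{LP}. Th\"ale and Tuchel \cite{TT} recently proved mod-$\phi$
convergence, and hence precise deviation estimates, for words with $a_1=o(N)$
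such that $N^{-1}\sum_j a_j^2$ converges. Theorem~\ref{T2} assumes no
relation among $m$, the $a_j$ and $k$.

We come to log-concavity, that is, the inequality
\begin{equation}\label{LC}
w_k^2\ge w_{k-1}w_{k+1}.
\end{equation}
It can fail: for $m=2$ and $a_2\ge2$ the sequence begins $1,1,2$. In
\cite[Theorem 4.6]{CJZ} it is proved for $\bfa=(n,n)$ and $|k-\mu|\le C\gs$,
with $n$ large, and the correct range of $\bfa$ and $k$ is left open. Ono
\cite{Ono} considered the same central window for fixed $m$ and positive
limiting proportions $a_j/N$, and obtained higher order inequalities there.
That window contains $\Theta(N^{3/2})$ of the $\Theta(N^2)$ coefficients. The
answer turns out to be simple.

\begin{theorem}\label{T3}
There is an absolute constant $K$ such that \eqref{LC} holds for all
$K\le k\le D-K$ and all $\bfa$, unless
\begin{equation}\label{exc}
(a_2,\dots,a_m)\in\{(2),\,(3),\,(4),\,(2,2)\}.
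\end{equation}
In each of the cases \eqref{exc} there is an infinite set of positive
integers $k$ such that \eqref{LC} fails whenever $a_1>k$.
\end{theorem}

In particular, $\Nx\ge5$ always suffices. If there are many letters, or if
every letter is frequent, we can describe the two ends as well.

\begin{corollary}\label{C1}
There are absolute constants $m_0$ and $a_0$ with the following properties.
\begin{enumerate}
\item[(i)] If $m\ge m_0$, then \eqref{LC} holds for all $0<k<D$.
\item[(ii)] If $a_m\ge a_0$ and $0<k<D$, then \eqref{LC} fails if and only if
either $m=2$ and $\kx\in\{1,3,5,\dots,25\}$, or $m=3$ and $\kx\in\{1,5\}$.
\end{enumerate}
\end{corollary}

The inequalities of \cite{Ono} also extend to the whole range. Let
$(\cL w)_k:=w_k^2-w_{k-1}w_{k+1}$, and let
$\cJ_{d,k}(X):=\sum_{j=0}^d\binom djw_{k+j}X^j$ be the Jensen polynomial.

\begin{theorem}\label{T4}
For each $d\ge1$ there is a constant $K_d$ such that, if $\Nx\ge K_d$ and
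$K_d\le k\le D-K_d$, then $\cJ_{d,k}$ has $d$ distinct real zeros and
$(\cL^dw)_k>0$.
\end{theorem}

Like \cite{CJZ}, we use the factorization \eqref{W} and Fourier inversion.
Tilting is the classical saddle point method, see for example
\cite{Daniels}. What is new is a bound for the characteristic function of
$M_t$ that is uniform in $\bfa$ and $t$ and holds on the whole circle. We
prove it in Section~\ref{S:cf}. Theorems \ref{T1} and \ref{T2} follow in
Section~\ref{S:local}, and the results on log-concavity in
Section~\ref{S:lc}.

\section{A bound for the characteristic function}\label{S:cf}

Since $M_{-t}$ has the same distribution as $D-M_t$, it is enough to consider
$t\ge0$ and $k\le D/2$. Let
\[
\Psi_t(\gth):=\E e^{\ii\gth M_t}=W(e^{-t+\ii\gth})/W(e^{-t}).
\]
Put $T:=\max(1,1/t)$, with $T=\infty$ for $t=0$, and
$\rho:=\min(1,e^{1-t})$. Everything will be expressed in terms of
\begin{equation}\label{ellL}
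\ell:=\min(N,T),\qquad L:=\rho\sum_{j=2}^m\min(a_j,T).
\end{equation}
Informally, $M_t$ behaves as a sum of $L$ independent variables of size
$\ell$. For $t=0$ we have $\ell=N$ and $L=\Nx$. Note also that
\begin{equation}\label{LN}
\ell>1\text{ and }L<\ell\quad\Longrightarrow\quad L=\Nx,
\end{equation}
since then $\rho=1$ and no term of the sum in \eqref{ellL} equals $T$.

\subsection{An inequality for symmetric polynomials}

Let $h_b$ be the complete homogeneous symmetric polynomial of degree $b$. The
factors of \eqref{W} are of the form
\begin{equation}\label{gauss}
\binom{a+b}{b}_q=h_b(1,q,\dots,q^a).
\end{equation}
The next lemma says that cancellation in $h_1$ forces cancellation in $h_b$.

\begin{lemma}\label{Lh}
Let $z_0,\dots,z_a$ be complex numbers, not all zero, with $|z_i|\le1$. Put
$p:=\sum_i|z_i|$ and $\xi:=|\sum_iz_i|/p$. Then, for $b\ge1$,
\[
\frac{|h_b(z_0,\dots,z_a)|}{h_b(|z_0|,\dots,|z_a|)}
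\le\Bigl(\frac{\xi^2p+b-1}{p+b-1}\Bigr)^{b/2}.
\]
\end{lemma}

\begin{proof}
Let $p_n:=\sum_i|z_i|^n$, so that $p=p_1\ge p_2\ge\cdots$. Define polynomials
$u_b(x)$ by
\begin{equation}\label{ub}
\sum_{b\ge0}u_b(x)y^b=\exp\Bigl(xpy+\sum_{n\ge2}\frac{p_n}ny^n\Bigr).
\end{equation}
Recall that $\sum_bh_by^b=\exp\bigl(\sum_{n\ge1}\frac{y^n}n\sum_iz_i^n\bigr)$.
Hence $h_b(|z_0|,\dots,|z_a|)=u_b(1)$ and, by the triangle inequality,
$|h_b(z_0,\dots,z_a)|\le u_b(\xi)$.

Let $0<x\le1$; then all $u_b(x)>0$. Differentiating \eqref{ub} with respect
to $x$ and to $y$ gives, for $b\ge1$,
\begin{equation}\label{rec}
u_b'=pu_{b-1},\qquad bu_b=xpu_{b-1}+\sum_{n=2}^bp_nu_{b-n}.
\end{equation}
Use the second identity with $b-1$ in place of $b$, together with $x\le1$ and
$p_n\ge p_{n+1}$, to get
\[
(b-1)u_{b-1}\ge x\sum_{n=1}^{b-1}p_nu_{b-1-n}\ge x\sum_{n=2}^bp_nu_{b-n}.
\]
(For $b=1$ all three expressions vanish.) Substituting in \eqref{rec}, we find
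$bu_b\le\bigl(xp+(b-1)/x\bigr)u_{b-1}$, and therefore
\[
\frac{u_b'(x)}{u_b(x)}\ge\frac{bpx}{x^2p+b-1}
=\frac b2\,\frac{\mathrm d}{\mathrm dx}\log(x^2p+b-1).
\]
Now integrate from $\xi$ to $1$. The case $\xi=0$ follows by continuity.
\end{proof}

\begin{lemma}\label{Lcf}
For all $\bfa$, all $t\ge0$ and $0<|\gth|\le\pi$,
\begin{equation}\label{cf1}
|\Psi_t(\gth)|\le\exp\bigl(-cL\min(1,\ell^2\gth^2)\bigr).
\end{equation}
If moreover $\ell>1$ and $\ell\ge2L$, then
\begin{equation}\label{cf2}
|\Psi_t(\gth)|\le\Bigl(\frac C{\ell^2\gth^2}+\frac{CL}\ell\Bigr)^{L/2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{W}, $\Psi_t=\prod_{j=2}^m\Psi_{t,j}$, where $\Psi_{t,j}$ is the
characteristic function belonging to the pair $(A_{j-1},a_j)$. Each factor has
modulus at most $1$. Much as in \cite[Lemma 4.4]{CJZ}, we keep only the
factors with $j$ in $J:=\{j\ge2:A_j\ge N/2\}$. We have
\begin{equation}\label{J}
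A_{j-1}\ge\frac N4\quad(j\in J),\qquad
\sum_{j\in J}a_j\ge\frac{\Nx}2,\qquad
\rho\sum_{j\in J}\min(a_j,T)\ge\frac L2.
\end{equation}
The first inequality holds because $a_j\le A_{j-1}$. For the second, $J$ is a
final segment of $\{2,\dots,m\}$; either it is the whole set, or the letters
before it have total multiplicity less than $N/2$. The third follows from the
second, since $\min(a_j,T)/a_j$ is nondecreasing in $j$.

Fix $j\in J$, and write $a=A_{j-1}$, $b=a_j$, $q=e^{-t+\ii\gth}$. By
\eqref{gauss}, we may apply Lemma~\ref{Lh} with $z_i=q^i$, $0\le i\le a$. We
claim that
\begin{equation}\label{pxi}
p=\Theta(\ell),\qquad 1-\xi^2\ge c\rho\min(1,\ell^2\gth^2),\qquad
\xi\le\frac C{\ell|\gth|}.
\end{equation}
Let $n:=1+\min(a,\lfloor T\rfloor)$; then $n\ge2$ and $n\ge\ell/4$. First,
$p\le\min(N,1+1/t)\le2\ell$. If $t\le1$ then $p\ge n/e$, and if $t>1$ then
$p\ge1=\ell$. This proves the first claim.

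For distinct $i,i'\in\{0,\dots,n-1\}$ we have $e^{-t(i+i')}\ge e^{-2}\rho$.
(If $t>1$, then $n=2$ and $i+i'=1$.) Consequently
\[
1-\xi^2=\frac1{p^2}\sum_{0\le i,i'\le a}e^{-t(i+i')}
\bigl(1-\cos(i-i')\gth\bigr)\ge\frac{e^{-2}\rho}{p^2}\,S,
\]
where
\[
S:=\sum_{0\le i,i'<n}\bigl(1-\cos(i-i')\gth\bigr)
=n^2-\frac{\sin^2(n\gth/2)}{\sin^2(\gth/2)}.
\]
If $|\gth|\le\pi/n$, then $S\ge cn^4\gth^2$, because $1-\cos v\ge2v^2/\pi^2$
for $|v|\le\pi$. If $|\gth|\ge\pi/n$, then
$n|\sin(\gth/2)|\ge n\sin(\pi/2n)\ge\sqrt2$, so $S\ge n^2/2$. This proves the
second claim. The third follows from $\xi\le2/(p|1-q|)$ and
$|1-q|\ge|\sin(\gth/2)|$.

Since $pb/(p+b-1)\ge\frac12\min(p,b)$ and $\min(\ell,b)=\min(T,b)$,
Lemma~\ref{Lh} and \eqref{pxi} give
\[
|\Psi_{t,j}(\gth)|\le\exp\Bigl(-\frac{(1-\xi^2)pb}{2(p+b-1)}\Bigr)
\le\exp\bigl(-c\rho\min(a_j,T)\min(1,\ell^2\gth^2)\bigr).
\]
Multiplying over $j\in J$ and using \eqref{J}, we obtain \eqref{cf1}.

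Under the hypotheses of \eqref{cf2} we have $L=\Nx$ by \eqref{LN}. Thus
$N\ge2\Nx$, so $a_1\ge N/2$ and $J=\{2,\dots,m\}$. Lemma~\ref{Lh} also gives
\[
|\Psi_{t,j}(\gth)|\le\Bigl(\xi^2+\frac bp\Bigr)^{b/2}
\le\Bigl(\frac C{\ell^2\gth^2}+\frac{CL}\ell\Bigr)^{a_j/2},
\]
and the product of these bounds is \eqref{cf2}.
\end{proof}

\subsection{The cumulants}

Let $\kappa_n$ be the $n$th cumulant of $M_t$, so that $\kappa_1=\mu_t$ and
$\kappa_2=\gs_t^2$.

\begin{lemma}\label{Lcum}
For all $\bfa$ and $t\ge0$ we have $|\kappa_n|\le C\,n!\,(2\ell)^nL$ for
$n\ge1$, and $\gs_t^2=\Theta(\ell^2L)$. If $\mu_t=k\ge1$, then
\begin{equation}\label{Llow}
L\ge c\min(\Nx,\sqrt k).
\end{equation}
\end{lemma}

\begin{proof}
We have $\kappa_n=(-1)^{n-1}\Lambda^{(n-1)}(t)$, where
\begin{equation}\label{Lambda}
\Lambda(z):=-\frac{\mathrm d}{\mathrm dz}\log W(e^{-z})
=\sum_{j=2}^m\sum_{n=1}^{a_j}
\Bigl(\frac n{e^{nz}-1}-\frac{A_{j-1}+n}{e^{(A_{j-1}+n)z}-1}\Bigr).
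\end{equation}
We show that $\Lambda$ is analytic and $O(\ell L)$ in the disc
$|z-t|\le1/(2\ell)$. Cauchy's estimate then gives the bound for $\kappa_n$.

If $t\le1/N$, then $\ell=N$, $L=\Nx$ and $|z|\le3/(2N)$. For $n\le N$ we have
$n/(e^{nz}-1)=1/z+O(n)$, so each of the $\Nx$ terms in \eqref{Lambda} is
analytic and $O(N)$.

If $t>1/N$, then $\Re z>0$, and each term has modulus at most
$2n/(e^{n\Re z}-1)$, since this expression decreases in $n$. For $t\le1$ we
have $\ell=T=1/t$ and $\Re z\ge t/2$. The term is then $O(Te^{-nt/4})$, and
the inner sum is $O(T\min(a_j,T))$. For $t>1$ we have $\ell=1$ and
$\Re z\ge t-1/2$, and the inner sum is $O(e^{-t})=O(\rho)$. In both cases
$\Lambda(z)=O(\ell L)$.

In particular $\gs_t^2=O(\ell^2L)$. The lower bound follows by letting
$\gth\to0$ in \eqref{cf1}, because
$|\Psi_t(\gth)|^2=1-\gs_t^2\gth^2+o(\gth^2)$.

Finally, $k=\kappa_1\le C\ell L$. If $t>1$, this says $L\ge ck$. If $t\le1$,
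then either $a_2\le T$ and $L=\Nx$, or $L\ge T\ge\ell$ and $L^2\ge ck$.
\end{proof}

\section{The local limit theorem}\label{S:local}

We normalize, and cut off outside one period:
\[
\chi(u):=\E e^{\ii u(M_t-\mu_t)/\gs_t}\quad\text{for }|u|\le\pi\gs_t,
\qquad\chi(u):=0\quad\text{otherwise}.
\]
Fourier inversion then takes the form
\begin{equation}\label{g}
\gs_t\P(M_t=k)=g\Bigl(\frac{k-\mu_t}{\gs_t}\Bigr),\qquad
g(x):=\frac1{2\pi}\int_{-\infty}^\infty\chi(u)e^{-\ii ux}\dd u.
\end{equation}

\begin{lemma}\label{Ldecay}
For each $r\ge0$, if $L$ is sufficiently large in terms of $r$, then
$\chi(u)=O_r\bigl((1+|u|)^{-r}\bigr)$ for all real $u$.
\end{lemma}

\begin{proof}
We may assume $1\le|u|\le\pi\gs_t$. Let $\gth=u/\gs_t$. By Lemma~\ref{Lcum},
$\ell|\gth|=\Theta(|u|/\sqrt L)$. If $|u|\le L^2$, then \eqref{cf1} gives
\[
|\chi(u)|\le\exp\bigl(-c\min(L,u^2)\bigr)\le\exp\bigl(-c|u|^{1/2}\bigr).
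\]
If $|u|>L^2$, then $\pi\ell\ge\ell|\gth|\ge cL^{3/2}$, so \eqref{cf2} applies
for large $L$. The quantity in parentheses there is at most
\[
\frac{CL}{\ell|\gth|}\le\frac{CL^{3/2}}{|u|}\le C|u|^{-1/4}\le|u|^{-1/8},
\]
again for large $L$. Hence $|\chi(u)|\le|u|^{-L/16}$.
\end{proof}

Let $\lambda_n:=\kappa_n/\gs_t^n$. By Lemma~\ref{Lcum} there is an absolute
constant $B$ with
\begin{equation}\label{lambda}
|\lambda_n|/n!\le B^nL^{1-n/2},\qquad n\ge3.
\end{equation}
Define the usual Edgeworth polynomials $P_j$ by
\begin{equation}\label{Pj}
\exp\Bigl(\sum_{n\ge3}\frac{\lambda_n}{n!}v^nz^{n-2}\Bigr)
=\sum_{j\ge0}P_j(v)z^j.
\end{equation}
Thus $P_0=1$ and $P_1(v)=\lambda_3v^3/6$. The degree of $P_j$ is at most
$3j$, and its coefficients are $O_j(L^{-j/2})$.

\begin{lemma}\label{LE}
For all integers $r\ge0$ and $s\ge1$, if $L$ is sufficiently large in terms
of $r$ and $s$, then for all real $u$
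\[
\chi(u)=e^{-u^2/2}\sum_{j<s}P_j(\ii u)
+O_{r,s}\bigl(L^{-s/2}(1+|u|)^{-r}\bigr).
\]
\end{lemma}

\begin{proof}
Let $R:=\eta\sqrt L\,(1+|u|)^{-3}$, where $\eta>0$ is a small absolute
constant. For $v=\ii u$ and $|z|\le R$, the exponent in \eqref{Pj} has modulus
at most
\[
B^2u^2\sum_{j\ge1}\Bigl(\frac{B\eta|u|}{(1+|u|)^3}\Bigr)^j\le2B^3\eta\le1,
\]
by \eqref{lambda}. So $|P_j(\ii u)|\le eR^{-j}$ for all $j$.

If $R\ge2$, then $|u|\le\eta\sqrt L<\gs_t/(2\ell)$. The cumulant series for
$\log\chi(u)$ therefore converges, and
$\chi(u)=e^{-u^2/2}\sum_{j\ge0}P_j(\ii u)$. The terms with $j\ge s$ contribute
at most $2eR^{-s}e^{-u^2/2}$, which is of the required size.

If $R<2$, then $(1+|u|)^{-3s}=O_s(L^{-s/2})$. It remains to note that
$e^{-u^2/2}\sum_{j<s}P_j(\ii u)$ is $O_{r,s}((1+|u|)^{-r-3s})$, and that the
same holds for $\chi(u)$ by Lemma~\ref{Ldecay}.
\end{proof}

Let $H_n:=(-1)^n\gf^{(n)}/\gf$ be the Hermite polynomials, and let $Q_j(x)$
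be obtained from $P_j(v)$ by replacing each $v^n$ by $H_n(x)$.

\begin{theorem}\label{TE}
For each $s\ge1$, uniformly for all $\bfa$, all $t\ge0$ and all integers $k$,
with $x:=(k-\mu_t)/\gs_t$,
\[
\gs_t\P(M_t=k)=\gf(x)\sum_{j<s}Q_j(x)+O_s(L^{-s/2}).
\]
\end{theorem}

\begin{proof}
We have
$\frac1{2\pi}\int(\ii u)^ne^{-u^2/2-\ii ux}\dd u=H_n(x)\gf(x)$. So for $L$
larger than some $L_0=L_0(s)\ge1$, the result follows from \eqref{g} and
Lemma~\ref{LE} with $r=2$.

Let $L\le L_0$, and let constants depend on $s$. Then
$\gf Q_j=O(L^{-j/2})=O(L^{-s/2})$ for $j<s$, and it suffices to show that
$\gs_t\P(M_t=k)=O(1)$. We know that $\gs_t=O(\ell)$, so we may assume
$\ell>2L_0$. Then $L=\Nx$ by \eqref{LN}. If $\Nx=1$, then
$\P(M_t=k)\le1/\sum_{i<N}e^{-ti}=O(1/\ell)$, by \eqref{pxi}. If $\Nx\ge2$,
then \eqref{cf2} and $|\Psi_t|\le1$ yield
\[
\P(M_t=k)\le\frac1{2\pi}\int_{-\pi}^\pi
\Bigl(\min\Bigl(1,\frac C{\ell^2\gth^2}\Bigr)+\frac{CL}\ell\Bigr)\dd\gth
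=O(1/\ell).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By symmetry we may assume $k\le D/2$, so that $t=t(k)\ge0$. Take $s=2$ in
Theorem~\ref{TE}. Here $x=0$ and $Q_1(0)=\lambda_3H_3(0)/6=0$. Thus
$\sqrt{2\pi}\,\gs_t\P(M_t=k)=1+O(1/L)$, and \eqref{Llow} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Take $t=0$, so that $L=\Nx$ and $\gs^2=\Theta(N^2\Nx)$. By symmetry,
$\lambda_n=0$ for odd $n\ge3$. Hence $P_1=P_3=0$ and
$P_2(v)=\lambda_4v^4/24$. Theorem~\ref{TE} with $s=2$ is now \eqref{local}.

For \eqref{BE} we may assume that $\Nx$ is large. By Esseen's smoothing
inequality \cite[Section XVI.3]{Feller}, the error in \eqref{BE} is at most
\[
\frac1\pi\int_{-\pi\gs}^{\pi\gs}\frac{|\chi(u)-e^{-u^2/2}|}{|u|}\dd u
+\frac C\gs.
\]
For $|u|\le1$ the numerator is $O(u^4/\Nx)$, by \eqref{lambda}. For $|u|>1$
it is $O(1/(\Nx|u|))$, by Lemma~\ref{LE}. Since $\gs\ge c\Nx^{3/2}$, we obtain
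\eqref{BE}.

For the lower bounds, take $s=4$ in Theorem~\ref{TE}:
\[
\gs\P(M=k)=\gf(x)\Bigl(1+\frac{\lambda_4}{24}H_4(x)\Bigr)+O(\Nx^{-2}).
\]
Expanding \eqref{Lambda} at $z=0$ and using \eqref{J}, we find
\[
\kappa_4=-\frac1{120}\sum_{j=2}^m\sum_{n=1}^{a_j}
\bigl((A_{j-1}+n)^4-n^4\bigr)\le-cN^4\Nx,
\]
so $\lambda_4\le-c/\Nx$. Moreover $H_4(x)=x^4-6x^2+3>1$ for $|x|\le1/2$.
Hence, for large $\Nx$, we have $\gs\P(M=k)\le\gf(x)-c/\Nx$ for every $k$
with $|x|\le1/2$. This shows that \eqref{local} is sharp. Summing over these
$k$ gives
\[
\P(|M-\mu|\le\gs/2)\le\Phi(\tfrac12)-\Phi(-\tfrac12)-c/\Nx+O(1/\gs),
\]
so \eqref{BE} is sharp too.
\end{proof}

\begin{remark}\label{Rconj}
It is also conjectured in \cite[Remark 4.3]{CJZ} that
$\Psi_0(\gth)=O((\gs\gth)^{-3})$ for $0<\gth\le\pi$ when $\Nx\ge6$. This is
true. In fact $\Psi_0(\gth)=O_r((\gs\gth)^{-r})$ whenever $\Nx\ge2r$. For
large $\Nx$ this follows from Lemma~\ref{Ldecay}. For bounded $\Nx$ we have
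$\gs=O(N)$, so we may assume that $N\gth$ is large, and then \eqref{cf2}
gives $\Psi_0(\gth)=O((N\gth)^{-\Nx/2})$.
\end{remark}

\section{Log-concavity}\label{S:lc}

\subsection{Large $\Nx$}

Let $1\le k\le D/2$, $t=t(k)$ and $\eps:=1/\gs_t$. By Lemma~\ref{Lcum},
$\eps=O(L^{-1/2})$. The function $g$ in \eqref{g} is real and smooth, and it
interpolates the coefficients:
\begin{equation}\label{interp}
g(j\eps)=A\,e^{-tj}\,w_{k+j},\qquad j\in\mathbb Z,
\end{equation}
where $A>0$ does not depend on $j$. Differentiate \eqref{g} under the
integral sign and apply Lemma~\ref{LE} with $r=n+2$ and $s=2$. For each
$n\ge0$ and $L$ sufficiently large, this gives, uniformly in $x$,
\begin{equation}\label{gder}
g^{(n)}(x)=\gf^{(n)}(x)-\frac{\lambda_3}6\gf^{(n+3)}(x)+O_n(1/L).
\end{equation}

\begin{lemma}\label{Llarge}
There is a constant $K_0$ such that if $\Nx\ge K_0$ and $\kx\ge K_0$, then,
with $t=t(k)$,
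\[
1-\frac{w_{k-1}w_{k+1}}{w_k^2}
=\frac1{\gs_t^2}\Bigl(1+O\Bigl(\frac1{\Nx}+\frac1{\sqrt{\kx}}\Bigr)\Bigr)>0.
\]
\end{lemma}

\begin{proof}
We may assume $k\le D/2$. By \eqref{Llow}, $L$ is large if $K_0$ is. From
\eqref{gder},
\[
g(0)=\gf(0)+O(1/L),\quad g'(0)=O(L^{-1/2}),\quad g''(0)=-\gf(0)+O(1/L),
\]
and $g$ and its first four derivatives are bounded. Taylor's formula for the
even function $g(x)g(-x)$ gives
\begin{align*}
g(0)^2-g(\eps)g(-\eps)&=\eps^2\bigl(g'(0)^2-g(0)g''(0)\bigr)+O(\eps^4)\\
&=\eps^2g(0)^2\bigl(1+O(1/L)\bigr).
\end{align*}
The lemma follows from \eqref{interp} and \eqref{Llow}.
\end{proof}

The same interpolation gives the higher inequalities. The idea of comparing
Jensen polynomials with Hermite polynomials is due to Griffin, Ono, Rolen and
Zagier \cite{GORZ}, and is also the one used in \cite{Ono}.

\begin{proof}[Proof of Theorem~\ref{T4}]
We have $\cJ_{d,k}(X)=X^d\cJ_{d,D-k-d}(1/X)$ and
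$(\cL^dw)_k=(\cL^dw)_{D-k}$, so it is enough to treat $k\le D/2$. By
\eqref{Llow}, it then suffices to show that the conclusions hold eventually
along any sequence of pairs $(\bfa,k)$ with $L\to\infty$. Note that
$\eps\to0$.

By \eqref{interp}, $\cJ_{d,k}(e^{-t}(\eps y-1))$ is a positive multiple of
\[
\eps^{-d}\sum_{j=0}^d\binom dj(\eps y-1)^jg(j\eps)
=\frac1{2\pi}\int_{-\infty}^\infty\chi(u)
\Bigl(\frac{1-e^{-\ii u\eps}}\eps+ye^{-\ii u\eps}\Bigr)^d\dd u.
\]
By Lemmas \ref{Ldecay} and \ref{LE} and dominated convergence, this real
polynomial in $y$ converges coefficientwise to
\[
\frac1{2\pi}\int_{-\infty}^\infty e^{-u^2/2}(y+\ii u)^d\dd u=\gf(0)H_d(y).
\]
Since $H_d$ has $d$ distinct real zeros, so has $\cJ_{d,k}$ eventually.

For a function $G$, put
\[
\cL_\eps G(x):=\eps^{-2}\bigl(G(x)^2-G(x-\eps)G(x+\eps)\bigr).
\]
By \eqref{interp}, $(\cL^dw)_k$ is a positive multiple of $\cL_\eps^dg(0)$.
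If $\Delta_\pm$ are the forward and backward difference quotients with step
$\eps$, then $\cL_\eps G=(\Delta_+G)(\Delta_-G)-G\,\Delta_+\Delta_-G$. Suppose
that $G$ and each of its derivatives converge uniformly to those of
$G_0=\gamma\gf^\alpha$, where $\alpha,\gamma>0$. Then $\cL_\eps G$ converges
in the same sense to
\[
(G_0')^2-G_0G_0''=\alpha\gamma^2\gf^{2\alpha}.
\]
By \eqref{gder} we may start with $G=g$ and $G_0=\gf$. After $d$ steps we
find that $\cL_\eps^dg(0)$ has a positive limit.
\end{proof}

\subsection{Bounded $\Nx$}

When $\Nx$ stays bounded the limit law is no longer normal; it is that of a
sum of $\Nx$ uniform variables \cite[Section 5]{CJZ}. So we need the strict
log-concavity of this limit. The density of a sum of $n\ge2$ independent
uniform variables on $[0,1]$ is
\begin{equation}\label{fn}
f_n(x)=\frac1{(n-1)!}\sum_{i=0}^n(-1)^i\binom ni(x-i)_+^{n-1}.
\end{equation}

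\begin{lemma}\label{Lspline}
Let $n\ge4$ and $f=f_n$. There is $c_n>0$ such that
$f'(x)^2-f(x)f''(x)\ge c_nx^{2n-4}$ for $0<x\le(n+1)/2$.
\end{lemma}

\begin{proof}
For $x\le1$ the left side is $(n-1)x^{2n-4}/(n-1)!^2$. Since $f\in C^2$ and
$(n+1)/2<n-1$, it is enough to prove positivity for $1<x<n-1$.

The function $f_{n-1}$ is $C^1$, positive on $(0,n-1)$, and log-concave, being
a convolution of log-concave densities. Hence $\psi:=f_{n-1}'/f_{n-1}$ is
continuous and nonincreasing on $[x-1,x]$. It is not constant, because on
each $[i,i+1]\subset[0,n-1]$ the function $f_{n-1}$ is a polynomial of degree
exactly $n-2$, with leading coefficient $(-1)^i\binom{n-2}i/(n-2)!$. Now
$f(x)=\int_{x-1}^xf_{n-1}$, so $\bar\psi:=f'(x)/f(x)$ is a weighted average of
$\psi$ over $[x-1,x]$, and $\psi(x)<\bar\psi<\psi(x-1)$. Therefore
\[
f''(x)-\bar\psi f'(x)
=f_{n-1}(x)\bigl(\psi(x)-\bar\psi\bigr)
+f_{n-1}(x-1)\bigl(\bar\psi-\psi(x-1)\bigr)<0.\qedhere
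\]
\end{proof}

In the following proof the coefficients with $k\le a_1$ are values of a
restricted partition function; for the log-concavity of such functions see
Gajdzica \cite{Gajdzica}.

\begin{proof}[Proof of Theorem~\ref{T3}]
By Lemma~\ref{Llarge}, only the finitely many $(a_2,\dots,a_m)$ with
$\Nx<K_0$ remain. Fix one of them, and let all constants depend on it. Write
$a=a_1$ and $n=\Nx$. Then $D=na+O(1)$ and
\begin{equation}\label{WV}
W(q)=\frac1{V(q)}\prod_{i=1}^n(1-q^{a+i}),\qquad
V(q):=\prod_{j=2}^m\prod_{i=1}^{a_j}(1-q^i).
\end{equation}
As $q\to1$ we have $1/V(q)\sim\gamma(1-q)^{-n}$, where
$\gamma:=1/(a_2!\cdots a_m!)$. The other poles of $1/V$ are roots of unity,
and have order at most $\sum_{j\ge2}\lfloor a_j/2\rfloor=n-\nu$, where
$\nu:=\sum_{j\ge2}\lceil a_j/2\rceil$. With $\nabla w_k:=w_k-w_{k-1}$ we have
the identity
\begin{equation}\label{nabla}
w_k^2-w_{k-1}w_{k+1}=(\nabla w_k)(\nabla w_{k+1})-w_k\nabla^2w_{k+1}.
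\end{equation}
By symmetry we assume $1\le k\le D/2$.

\emph{Case 1: $n\ge4$ and $\nu\ge3$.} Let $d\in\{0,1,2\}$. The function
$(1-q)^d/V(q)$ has a pole of order $n-d\ge2$ at $1$, and its other poles have
order at most $n-3\le n-d-1$. By partial fractions, for all integers
$y\le k+1$,
\[
[q^y]\frac{(1-q)^d}{V(q)}=\frac{\gamma\,y_+^{n-1-d}}{(n-1-d)!}+O(k^{n-2-d}).
\]
Changing $y$ by $O(1)$ changes the main term by $O(k^{n-2-d})$. The product
in \eqref{WV} expands into $\binom ni$ terms $(-1)^iq^{ia+O(1)}$ for each
$0\le i\le n$. So, by \eqref{fn}, for $k'\in\{k,k+1\}$ and $f=f_n$,
\[
\nabla^dw_{k'}=\gamma a^{n-1-d}f^{(d)}(k/a)+O(k^{n-2-d}),
\]
where the main term is $O(k^{n-1-d})$. Now \eqref{nabla} gives
\[
w_k^2-w_{k-1}w_{k+1}
=\gamma^2a^{2n-4}\bigl((f')^2-ff''\bigr)(k/a)+O(k^{2n-5}).
\]
If $k$ is large, then so is $a$, and $k/a\le(n+1)/2$. By
Lemma~\ref{Lspline} the main term is then at least $\gamma^2c_nk^{2n-4}$.
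Hence \eqref{LC} holds for all $k$ beyond a bound that does not depend on
$a$.

The tuples not covered by Case 1 are $(1)$, $(1,1)$, $(1,1,1)$, $(2,1)$ and
the four in \eqref{exc}.

\emph{Case 2: $a_2=1$.} Here $W=\prod_{i=1}^n(1+q+\dots+q^{a+i-1})$. A
convolution of positive log-concave sequences is log-concave, so \eqref{LC}
holds for all $k$.

\emph{Case 3: $(a_2,\dots,a_m)=(2,1)$.} For $k\le a$ we have
$w_k=\lfloor(k+2)^2/4\rfloor$. So for $k<a$ the triple
$(w_{k-1},w_k,w_{k+1})$ is $(s^2-s,s^2,s^2+s)$ or $(s^2,s^2+s,(s+1)^2)$ for
some $s$, and \eqref{LC} holds. Next,
\[
(1-q)^2W(q)\equiv\frac{1-q^{a+3}}{1-q^2}-\frac{q^{a+1}}{1-q}\pmod{q^{2a+3}}.
\]
For $a\le k\le D/2=3a/2+1$, the coefficient of $q^{k+1}$ is therefore at most
$0$. That is, $w_{k-1}+w_{k+1}\le2w_k$, which implies \eqref{LC}.

This proves the first assertion of the theorem.

\emph{The exceptions.} Let $k<a$, so that $w_{k-1},w_k,w_{k+1}$ are
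coefficients of $1/V$.

For $(2)$ we have $w_k=\lfloor k/2\rfloor+1$, and \eqref{LC} fails for every
odd $k$.

For $(3)$, $w_k$ is the integer nearest to $(k+3)^2/12$. At $k=6s-1$ the
triple is $(3s^2+s,\,3s^2+2s,\,3s^2+3s+1)$, and
$w_k^2-w_{k-1}w_{k+1}=-2s^2-s<0$.

For $(4)$ and $(2,2)$, the function $1/V$ has a pole of order $4$ at $1$, a
double pole at $-1$, and otherwise at most simple poles. Thus $w_k$ is a cubic
polynomial in $k$ with leading coefficient $\alpha$, plus
$(-1)^k\beta k+O(1)$. Here $(\alpha,\beta)$ is $(1/144,1/32)$ and
$(1/24,1/16)$, respectively. By \eqref{nabla},
\[
w_k^2-w_{k-1}w_{k+1}=\alpha\bigl(3\alpha+4(-1)^k\beta\bigr)k^4+O(k^3).
\]
In both cases $4\beta>3\alpha$, so \eqref{LC} fails for all large odd $k$.
\end{proof}

\subsection{The two ends}

Let $p_r(k):=[q^k]\prod_{n\ge1}(1-q^n)^{-r}$ be the number of $r$-colored
partitions of $k$. We use two known results.

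First, $p_1(k)^2\ge p_1(k-1)p_1(k+1)$ for $k\ge26$ (Nicolas \cite{Nicolas};
DeSalvo and Pak \cite{DP}). A table of the partition function shows that for
$1\le k\le25$ the inequality fails exactly when $k$ is odd.

Second, for integers $r\ge2$ and $k\ge2$ we have
$p_r(k)^2\ge p_r(k-1)p_r(k+1)$ unless $(r,k)=(2,5)$. This is contained in the
conjecture of Chern, Fu and Tang proved by Bringmann, Kane, Rolen and Tripp
\cite{BKRT}. At $(2,5)$ the inequality does fail, since $36^2<20\cdot65$. At
$k=1$ it reads $r^2\ge r(r+3)/2$, which holds exactly when $r\ge3$.

\begin{proof}[Proof of Corollary~\ref{C1}]
Let $K\ge26$ be as in Theorem~\ref{T3}. If $m\ge4$ or $a_m\ge5$, then
\eqref{exc} does not hold. So by symmetry we need only consider $1\le k<K$.

(i) We have $W=\prod_{n=1}^N(1-q^n)^{-e_n}$ with $e_n:=\#\{j:a_j\ge n\}-1$.
Here $e_1=m-1$ and $|e_n|\le m$. Expanding the product gives
$w_k=m^k/k!+O_k(m^{k-1})$. Hence $w_k^2/(w_{k-1}w_{k+1})\to(k+1)/k>1$ as
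$m\to\infty$, uniformly in $\bfa$, for each $k<K$.

(ii) Take $a_0=K$. For $k\le a_m$ we have $w_k=p_{m-1}(k)$, and the claim
follows from the two results just quoted.
\end{proof}

\section{Final comments}\label{S:final}

It is natural to ask why the hypothesis $a_1\le Ce^{c\Nx}$ of \cite{CJZ}
could be dropped. The bound used there away from $\gth=0$ is
$|\Psi_0(\gth)|\le e^{-c\Nx}$, which does not improve as $a_1$ grows, whereas
the probabilities being estimated have order $1/\gs$. The bound \eqref{cf2}
supplies the missing powers of $N$. Its exponent comes from a real
obstruction at $q=-1$: for $\bfa=(2a,2b)$ we have
$\Psi_0(\pi)=\binom{a+b}b/\binom{2a+2b}{2b}$, which has order $N^{-\Nx/2}$
for fixed $b$.

We have not computed the constants $K$, $K_d$, $m_0$ and $a_0$, and our
estimates would give values far from the best ones. Corollary~\ref{C1}(ii)
shows that necessarily $K\ge26$ and $m_0\ge4$. We leave two questions open.
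Does \eqref{LC} hold for $26\le k\le D-26$ as soon as $\Nx$ is large, whatever
the smaller multiplicities are? And is every $q$-multinomial coefficient with
at least four letters log-concave?

\end{document}
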